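\documentclass[11pt,envcountsame,envcountsect]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{xspace}

\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{goodsit}{Good Situation}{\bfseries}{\itshape}
\spnewtheorem{clm}[theorem]{Claim}{\bfseries}{\itshape}

\newcommand\binstretch{{\sc Online Bin Stretching}\xspace}
\newcommand\FF{{\sc First Fit}\xspace}
\newcommand\SF{{\sc Slow Fit}\xspace}
\newcommand\alg{{\sc Reluctant}\xspace}
\long\def\algobox#1{\smallskip\noindent
~~\hbox{\fbox{\parbox[c]{0.95\textwidth}{#1}}}\smallskip}

\begin{document}

\title{Online Bin Stretching with Bins of Different Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \binstretch, items arrive one at a time and are promised to fit into a
given set of bins. The algorithm may enlarge all bins by a common factor, which
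it tries to keep small. With bins of different capacities, this is online
scheduling on related machines with known optimal makespan. The best factor
known for this problem has been $2$ since 1993.

We give a deterministic algorithm with stretching factor
$(1+\sqrt7)/2<1.823$ for any number of bins and any capacities. We also show
that the factor $2$ is optimal if the bins are equal but each item may use only
a suffix of them: for $m$ such bins we prove a lower bound of $2-2/\sqrt m$.
\end{abstract}

\section{Introduction}

A basic question about online algorithms is how much they gain from knowing the
value of the optimum. \binstretch, introduced by Azar and Regev~\cite{AR01},
asks this question for packing. The algorithm is given $m$ bins and a promise
that the whole input fits into them. It must place each item on arrival, and it
may fill each bin up to $R$ times its capacity. The number $R$ is the
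\emph{stretching factor}.

Most work on the problem assumes equal bins. In this paper the capacities are
arbitrary. If we read a capacity as the speed of a machine, the task is to
schedule jobs online on related machines with makespan at most $R$, given that
makespan $1$ is achievable offline.

\smallskip\noindent
{\bf Motivation.} There are two reasons to allow different capacities.

{\it Unequal storage.} Azar and Regev motivate the problem by a stream of files
that is copied from one set of disks to a set of larger disks. Unless all the
old disks are alike, this is an instance with different capacities.

{\it Scheduling without a promise.} The classical constant-competitive
algorithms for related machines maintain an estimate of the optimum and treat it
as if it were known~\cite{AAFPW97,BCK00}. The problem with known optimum is
their basic building block.

\smallskip\noindent
{\bf History.} For equal bins, the optimal factor is $4/3$ when
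$m=2$~\cite{KKST97}. Azar and Regev~\cite{AR01} proved a lower bound of $4/3$
and an upper bound of $1.625$ for general $m$. The upper bound was then reduced
to $11/7$~\cite{KK13}, to $26/17$~\cite{GKB15}, to $3/2$~\cite{BSSV15} and, for
large $m$, to $139/93$~\cite{BLSSS24}. For three bins, B\"ohm, Sgall, van Stee
and Vesel\'y~\cite{BSSV3} gave an algorithm with factor $11/8$. Computer search
has produced lower bounds above $4/3$ for $3\le m\le8$~\cite{BSSV3,BS22,LRCB22}.

For different capacities, much less is known. The case of two bins was analyzed
in detail by Epstein~\cite{Eps03} and by D\'osa et al.~\cite{DFTTW}. For general
$m$, Aspnes, Azar, Fiat, Plotkin and Waarts~\cite{AAFPW97} showed in 1993 that
factor $2$ is achieved by packing each item into the smallest bin in which it
fits. We call this rule \SF. To our knowledge, no smaller factor has been
obtained since then.

\smallskip\noindent
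{\bf Our contributions.} In Section~\ref{sec:alg} we give an algorithm with
stretching factor $(1+\sqrt7)/2<1.823$. It works for every $m$ and all
capacities, and it takes $O(m)$ arithmetic operations per item.

The analysis of \SF rests on a single structural fact: the sets of bins that
the optimum can use for the individual items are nested. In
Section~\ref{sec:lb} we show that this fact alone cannot give a constant below
$2$. If the bins are equal and each item is restricted to a suffix of them, then
\FF has factor $2$, and no deterministic algorithm has factor $2-2/\sqrt m$.
The two models therefore have different optimal factors.

We do not determine the optimal factor, either for equal or for different
capacities. For equal bins the specialized algorithms cited above remain better.
Our result also does not improve the best ratio known for related machines with
an unknown optimum.

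\smallskip\noindent
{\bf Related work.} When the optimum is unknown, the deterministic ratio for
related machines was reduced from $8$~\cite{AAFPW97} to $5.829$~\cite{BCK00},
and recently to $4.858$ by Chen and Xiao~\cite{CX26}. All three algorithms
prefer the slowest machine that can take the job. Machines with nested
eligibility sets, also called hierarchical machines, were studied by Bar-Noy,
Freund and Naor~\cite{BFN01}. Bin stretching on two such machines is treated by
Akaria and Epstein~\cite{AE22}, who also allow migration.

We borrow several ideas. The distinction between bins that can and cannot still
accept an item of full size is due to Azar and Regev~\cite{AR01}. The preference
for small bins, and the argument that cuts the instance at the largest lightly
loaded bin, come from~\cite{AAFPW97}. Weight functions and sums over consecutive
bins are standard tools for \FF; see~\cite{BLSSS24} for their use in bin
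stretching. The new ingredients are a price rule that limits how far items are
spread, and a weight function whose thresholds are read off the final packing.

\smallskip\noindent
{\bf Definitions and notation.} We study the following problem.

\noindent
{\bf Input:} bins $B_1,\dots,B_m$ with \emph{capacities}
$0<k(B_1)\le\dots\le k(B_m)$, followed by items that arrive one by one. Item $i$
has \emph{size} $s(i)>0$. It is guaranteed that the items can be packed so that
each bin $B$ receives total size at most $k(B)$.

\noindent
{\bf Parameter:} the stretching factor $R\ge1$.

\noindent
{\bf Output:} a bin for each item, chosen on its arrival and never changed, such
that each bin $B$ receives total size at most $R\,k(B)$.

\smallskip
The \emph{load} $s(B)$ is the total size of the items currently in $B$. An item
$i$ \emph{fits} into $B$ if $s(B)+s(i)\le R\,k(B)$. The \emph{free space} of $B$
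is $R\,k(B)-s(B)$.

\section{Algorithm}\label{sec:alg}

Throughout this section we set
\[
\alpha=\frac{\sqrt7-1}{2}\approx0.8229
\qquad\text{and}\qquad R=1+\alpha .
\]
The proof uses only that $\alpha R=3/2$ and $4/5<\alpha<1$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \binstretch with stretching factor
$(1+\sqrt7)/2$ for any number of bins of any capacities.
\end{theorem}

It helps to see first why \SF cannot go below $2$. Take $m$ bins of capacity $1$
and send $m$ items of size $1/m$. They all go into the first bin. Now send $m$
items of size $1-1/m$. For any fixed factor below $2$ and large $m$, the first
bin takes none of them and every other bin takes only one. So small items have
to be spread out before a bin is filled beyond the level $\alpha$.

Spreading them over all bins is also a mistake. Suppose there are very many
small bins and a few large ones. Items that the optimum keeps in the small bins
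would then use up the extra room of the large bins, and the algorithm would face
the large items with no stretching left.

Our algorithm spreads items over a bounded range of capacities. Before it fills
a bin of capacity $k$ beyond the level $\alpha k$, it tries the bins of capacity
less than $k/\alpha$, and it tries no bin of capacity more than $k/\alpha$.

\subsection{The algorithm}

A bin $B$ is \emph{open} if $s(B)\le\alpha k(B)$, and \emph{closed} otherwise.
An open bin can accept any item of size at most $k(B)$. A closed bin may still
receive items. An item $i$ \emph{closes} $B$ if $B$ is open and
$s(B)+s(i)>\alpha k(B)$. Every closed bin thus has exactly one \emph{closing
item}.

\algobox{
{\bf Algorithm} \alg. For each item $i$:
\begin{compactenum}[(1)]
\item Give a \emph{price} to each bin $B$ into which $i$ fits. The price is
$k(B)$ if $i$ would close $B$, and $\alpha k(B)$ otherwise.
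\item Pack $i$ into a bin of minimum price. Break ties by the smallest index.
\item If $i$ fits into no bin, fail.
\end{compactenum}
}

\noindent
We say that $i$ is \emph{packed at} the price of the chosen bin. The closing
item of $B$ is packed at price $k(B)$. All other items of $B$, whether they
arrive before or after the closing item, are packed at price $\alpha k(B)$.

\subsection{Good situations}

Some bins certify that no small item has ever been packed at a high price. We
describe two kinds of such bins.

\begin{definition}
A number $t\ge0$ is a \emph{barrier} for the current packing if
\begin{compactenum}[\rm(i)]
\item every packed item of size at most $t$ was packed at price at most $t$, and
\item every item of size at most $t$ currently fits into some bin.
\end{compactenum}
A bin $B$ is \emph{thin} if it is closed and contains a single item, whose size
is at most $k(B)$.
\end{definition}

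Since sizes are positive, $0$ is always a barrier.

\begin{goodsit}\label{gs:open}
If $B$ is open, then $k(B)$ is a barrier.
\end{goodsit}

\begin{proof}
The bin $B$ has been open at all times. Hence every item of size at most $k(B)$
has always fitted into $B$, at a price of at most $k(B)$. \qed
\end{proof}

\begin{goodsit}\label{gs:thin}
If $B$ is thin, then $\alpha k(B)$ is a barrier.
\end{goodsit}

\begin{proof}
Let $s(i)\le\alpha k(B)$. Then $i$ is not the item in $B$, because $B$ is
closed. If $i$ arrives before that item, then $B$ is empty, so $i$ fits and does
not close $B$. If $i$ arrives later, then $B$ is already closed and has free
space at least $Rk(B)-k(B)=\alpha k(B)$. In both cases $B$ is available to $i$
at price $\alpha k(B)$. \qed
\end{proof}

\subsection{Analysis}

Suppose for a contradiction that \alg fails on an item $z$. From now on, all
loads refer to the packing at that moment.

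Let $a$ be the largest barrier supplied by Good Situations~\ref{gs:open}
and~\ref{gs:thin}. That is, $a$ is the maximum of the numbers $k(B)$ for open
bins $B$ and $\alpha k(B)$ for thin bins $B$. If there is no such bin, let
$a=0$. Put $b=a/\alpha$. We call an item \emph{large} if its size exceeds $a$.

\begin{observation}\label{obs:structure}
\begin{compactenum}[\rm(i)]
\item The item $z$ is large.
\item Every bin $B$ with $k(B)>a$ is closed, and its closing item is large.
\item A bin $B$ with $k(B)>b$ contains only large items. If it contains just one
item, that item has size more than $k(B)$.
\end{compactenum}
\end{observation}

\begin{proof}
Part (i) holds because $a$ is a barrier and $z$ fits nowhere.

In (ii), the bin is closed by the maximality of $a$. Its closing item was packed
at price $k(B)>a$, so that item is large.

In (iii), every item of $B$ was packed at price at least $\alpha k(B)>a$, so it
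is large. The bin is closed by (ii), and it is not thin by the maximality
of~$a$. \qed
\end{proof}

A bin with capacity in $(a,b]$ may be filled mostly with items that are not
large, and we know only that it contains one large item. We therefore count
items in this range of capacities and measure volume above it. Define the
\emph{weight} of a size $x$ by
\[
w(x)=\begin{cases}
0&\text{if }x\le a,\\
a&\text{if }a<x\le b,\\
x&\text{if }x>b.
\end{cases}
\]
We write $w(i)$ for $w(s(i))$, and $w(B)$ for the total weight of the items that
the algorithm has packed into $B$. Every item satisfies $w(i)\le s(i)$. Every
large item satisfies
\begin{equation}\label{eq:large}
w(i)\ge a\qquad\text{and}\qquad w(i)\ge\alpha\,s(i)>0 .
\end{equation}

\begin{lemma}\label{lem:opt}
We have $\displaystyle w(z)+\sum_B w(B)\le\sum_B w(k(B))$.
\end{lemma}

\begin{proof}
The left-hand side is the weight of all items up to and including $z$. Take a
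packing of these items without stretching, and consider one of its bins, of
capacity $k$. We show that it holds weight at most $w(k)$.

If $k\le a$, it contains no large item. If $a<k\le b$, then $k<2a$. So it
contains at most one large item, and that item has weight $a$. If $k>b$, its
weight is at most its load, which is at most $k=w(k)$. \qed
\end{proof}

Call a bin $B$ \emph{deficient} if $w(B)<w(k(B))$. There may be many deficient
bins, but the single item $z$ pays for all of them.

\begin{clm}\label{clm:main}
Let $\mathcal D$ be the set of deficient bins. Then
\[
w(z)+\sum_{D\in\mathcal D}w(D)>\sum_{D\in\mathcal D}w(k(D)).
\]
\end{clm}

The claim completes the analysis. Adding the inequality $w(B)\ge w(k(B))$ for
every bin $B\notin\mathcal D$ gives a contradiction with Lemma~\ref{lem:opt}.
Hence \alg never fails, and Theorem~\ref{thm:main} follows.

\subsection{Proof of Claim~\ref{clm:main}}

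If $\mathcal D$ is empty, the claim says that $w(z)>0$, which holds because $z$
is large. Assume that $\mathcal D$ is not empty. We first describe a single
deficient bin.

\begin{lemma}\label{lem:deficient}
Every deficient bin $D$ has the following properties.
\begin{compactenum}[\rm(i)]
\item We have $k(D)>b$. In particular $w(k(D))=k(D)$, the bin $D$ is closed, and
all its items are large.
\item The closing item of $D$ has size less than $k(D)$, and $D$ contains at
least one other item.
\item The free space of $D$ is more than $b$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) A bin of capacity at most $a$ is not deficient, as $w(k(D))=0$. A bin with
capacity in $(a,b]$ contains a large item by
Observation~\ref{obs:structure}(ii), so its weight is at least $a$ and it is not
deficient either. The rest follows from Observation~\ref{obs:structure}.

(ii) An item of size at least $k(D)>b$ has weight at least $k(D)$, so $D$
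contains no such item. By Observation~\ref{obs:structure}(iii), $D$ then
contains at least two items.

(iii) By (ii) and~\eqref{eq:large}, we have $k(D)>w(D)\ge2a$ and
$s(D)\le w(D)/\alpha<k(D)/\alpha$. Since $\alpha R=3/2$,
\[
Rk(D)-s(D)>\Bigl(R-\frac1\alpha\Bigr)k(D)=\frac{k(D)}{2\alpha}>\frac a\alpha=b.
\qquad\qed
\]
\end{proof}

Next we compare consecutive deficient bins. List them as $D_1,\dots,D_n$ in the
order of their indices. For $j=1,\dots,n$, let
\begin{compactitem}
\item $k_j=k(D_j)$, so that $k_1\le\dots\le k_n$,
\item $c_j$ be the size of the closing item of $D_j$, and
\item $x_j$ be the total size of the other items of $D_j$.
\end{compactitem}
It is convenient to put $c_{n+1}=x_{n+1}=s(z)$.

\begin{lemma}\label{lem:closing}
For $j=1,\dots,n$ we have
\begin{equation}\label{eq:closing}
c_j+x_j+c_{j+1}>Rk_j ,
\end{equation}
and $c_{j+1}>b$.
\end{lemma}

\begin{proof}
For $j=n$, inequality~\eqref{eq:closing} says that $z$ does not fit into $D_n$.

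Let $j<n$. The closing item of $D_{j+1}$ was packed at price $k_{j+1}$. Had it
fitted into $D_j$, that bin would have had a price of at most $k_j\le k_{j+1}$
and a smaller index, so $D_{j+1}$ would not have been chosen. Hence the item did
not fit into $D_j$ on arrival. Loads never decrease, and \eqref{eq:closing}
follows.

In both cases $c_{j+1}$ exceeds the free space of $D_j$, which is more than $b$
by Lemma~\ref{lem:deficient}(iii). \qed
\end{proof}

\begin{lemma}\label{lem:other}
For $j=1,\dots,n$ we have
\begin{equation}\label{eq:other}
x_j+x_{j+1}>\alpha k_j .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $c_j<k_j$ by Lemma~\ref{lem:deficient}(ii). For $j=n$, the statement
follows from this and~\eqref{eq:closing}.

Let $j<n$. By Lemma~\ref{lem:deficient}(ii), the bin $D_{j+1}$ contains an item
$q$ other than its closing item. This item was packed at price
$\alpha k_{j+1}$. Suppose that $x_j+s(q)\le\alpha k_j$, and consider $D_j$ at
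the moment when $q$ arrived.
\begin{compactitem}
\item If $D_j$ was open, its load was at most $x_j$. So $q$ fitted into $D_j$
and would not have closed it.
\item If $D_j$ was closed, its load together with $q$ was at most
$c_j+x_j+s(q)<k_j+\alpha k_j=Rk_j$. So $q$ fitted into $D_j$.
\end{compactitem}
In both cases $D_j$ had price $\alpha k_j\le\alpha k_{j+1}$ and a smaller index
than $D_{j+1}$, a contradiction. Therefore
$x_j+x_{j+1}\ge x_j+s(q)>\alpha k_j$. \qed
\end{proof}

It remains to add up these inequalities. Let $C$, $X$ and $K$ be the sums of
$c_j$, $x_j$ and $k_j$, respectively, over $j=1,\dots,n$.
Summing~\eqref{eq:closing} and~\eqref{eq:other} over $j$ gives
\begin{align*}
2C-c_1+X+s(z)&>RK,\\
2X+s(z)&>\alpha K .
\end{align*}
We add one half of the first inequality to one eighth of the second. Since
$\alpha>4/5$, we obtain
\begin{equation}\label{eq:sum}
C-\frac{c_1}{2}+\frac34X+\frac58s(z)>\frac{4+5\alpha}{8}\,K>K .
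\end{equation}

By Lemma~\ref{lem:closing}, the item $z$ and the closing items of
$D_2,\dots,D_n$ have size more than $b$, so their weights equal their sizes. All
remaining items of the deficient bins are large, so by~\eqref{eq:large} each has
weight at least $\alpha>3/4$ times its size. Hence
\[
w(z)+\sum_{j=1}^n w(D_j)\ \ge\ s(z)+(C-c_1)+\frac34c_1+\frac34X .
\]
The right-hand side is at least the left-hand side of~\eqref{eq:sum}, so it
exceeds $K$. By Lemma~\ref{lem:deficient}(i), $K=\sum_j w(k(D_j))$. This proves
Claim~\ref{clm:main} and completes the proof of Theorem~\ref{thm:main}.

\section{Lower bound}\label{sec:lb}

Capacities restrict each item to a suffix of the bins. They also make the item
relatively smaller in the later bins, and Good Situation~\ref{gs:thin} depends
on this second effect. In this section we remove the second effect and keep the
first.

\begin{definition}
In \emph{hierarchical} \binstretch, the bins $B_1,\dots,B_m$ all have capacity
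$1$. Each item arrives with an index $e$ and is \emph{allowed} only in the bins
$B_e,\dots,B_m$. This restriction applies both to the algorithm and to the
packing promised by the guarantee.
\end{definition}

\begin{theorem}\label{thm:lb}
For hierarchical \binstretch with $m\ge2$ bins, no deterministic algorithm has
stretching factor $2-2/\sqrt m$. Stretching factor $2$ is achievable for every
$m$, and hence it is the optimal factor for an arbitrary number of bins.
\end{theorem}

The upper bound is the argument of~\cite{AAFPW97}, which we recall for
completeness. Pack each item into the first allowed bin whose load stays at most
$2$, and suppose that an item $z$ cannot be packed. Let $f$ be the largest index
with $s(B_f)\le1$, or $f=0$ if there is none. Every item would have fitted into
$B_f$. So neither $z$ nor any item in $B_{f+1},\dots,B_m$ is allowed in
$B_1,\dots,B_f$. These items have total size more than $m-f$, which contradicts
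the guarantee.

\subsection{Lower bound technique}

The adversary repeats the example from the beginning of Section~\ref{sec:alg} on
shrinking suffixes of the bins. In each round it sends one unit of small items,
which the optimum can store in a single bin. The threat of large items keeps the
algorithm from ever filling a bin that far. The excess moves to later bins,
where it accumulates.

Let $\varepsilon=1/\sqrt m$ and $n_0=\lfloor\sqrt m\rfloor+1\le m$. Fix an
algorithm and suppose that it has stretching factor $2-2\varepsilon$.

\algobox{
{\bf Adversary.} For $n=m,m-1,\dots,n_0$, play round $n$:
\begin{compactenum}[(1)]
\item Send $n$ items of size $1/n$, allowed in the last $n$ bins.
\item If one of the last $n$ bins now has load at least $1-\varepsilon$, send
$n$ items of size $1-1/n$, allowed in the last $n$ bins, and stop.
\end{compactenum}
}

\subsection{Proof of Theorem~\ref{thm:lb}}

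\begin{lemma}
The input produced by the adversary satisfies the guarantee.
\end{lemma}

\begin{proof}
Consider a round $n$ in which the adversary does not stop in Step~(2). Its items
have total size $1$, and we pack them into $B_{m-n+1}$. If the adversary stops
in Step~(2) of round $n$, then the earlier rounds occupy only
$B_1,\dots,B_{m-n}$. Each of the last $n$ bins then takes one item of size $1/n$
and one item of size $1-1/n$. \qed
\end{proof}

\begin{lemma}\label{lem:nostop}
If the adversary sends the items of Step~(2), the algorithm cannot pack them.
\end{lemma}

\begin{proof}
Since $n\ge n_0>\sqrt m$, these $n$ items have size $1-1/n>1-\varepsilon$. No
bin can take two of them, and a bin of load at least $1-\varepsilon$ can take
none. So at most $n-1$ of them fit into the $n$ allowed bins. \qed
\end{proof}

By Lemma~\ref{lem:nostop}, all rounds are played. After round $n$, each of the
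last $n$ bins has load less than $1-\varepsilon$, and the bin $B_{m-n+1}$
receives no further items. At the end, every bin therefore has load less than
$1-\varepsilon$, and the total load is less than $m-\sqrt m$. On the other hand,
there are $m-n_0+1$ rounds and each contributes total size $1$. So the total
load equals $m-\lfloor\sqrt m\rfloor\ge m-\sqrt m$. This contradiction proves
Theorem~\ref{thm:lb}.

\end{document}
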